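# A short proof that Subsetwise Distance Preserver is W[1]-hard on induced subgraphs of the grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonov, Soheil and Verma proved that finding a smallest subgraph that preserves all distances between given terminals is W[1]-hard in the number of terminals, even on induced subgraphs of the grid. We give a short proof by a direct reduction from Clique. Our instance is a rectangular grid with some horizontal edges deleted, and subdividing each edge makes it induced. All terminal distances are Manhattan distances, so shortest paths are just monotone staircases. Correctness follows from one edge count and one cycle of inequalities.

## 1. Introduction

Let $G$ be an undirected unweighted graph with a set $S\subseteq V(G)$ of *terminals*. A *preserver* [2] is a subgraph $H$ with $d_H(u,v)=d_G(u,v)$ for all $u,v\in S$. The problem **Subsetwise Distance Preserver (SDP)** asks, given $(G,S,L)$, whether there is a preserver with at most $L$ edges. The *grid* is the graph on $\mathbb Z^2$ in which points at distance 1 are adjacent.

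### Known results

Gajjar and Radhakrishnan [3] showed that SDP is NP-hard. On a full rectangular grid, SDP is the Minimum Manhattan Network problem [4], and Simonov, Soheil and Verma [1] showed that this case is fixed-parameter tractable in $|S|$. Their main theorem says that the situation changes on subgraphs.

**Theorem 1** ([1, Theorem 1]). *SDP is W[1]-hard parameterized by the number of terminals, even on induced subgraphs of the grid.*

To my knowledge, theirs is the only previous proof. It has two stages. The first builds a planar graph with one path for each vertex of a biclique instance. Crossing gadgets let two paths share more edges when their vertices are adjacent, and three separated length scales control shortcuts. The second stage rebuilds this graph inside the grid, using binary trees, zig-zag paths and new crossing gadgets. Each stage needs its own classification of the shortest paths between four kinds of terminal pairs.

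### What is new

We prove Theorem 1 by a different reduction, which also gives hardness under a new restriction on the metric.

**Theorem 2.** *Given an $n$-vertex graph $F$ with at least one edge and a positive integer $k\le n$, one can construct in polynomial time an SDP instance $(G,S,L)$ such that:*

1. *$G$ is a rectangular grid with some horizontal edges deleted, and $S$ consists of $16k$ points on its boundary;*
2. *$d_G(u,v)=\|u-v\|_1$ for all $u,v\in S$;*
3. *there is a preserver with at most $L$ edges if and only if $F$ has a $k$-clique.*

Property 2 is the source of the simplification. No path in the grid is shorter than the Manhattan distance between its ends, so there are no shortcuts to exclude and no lengths to tune. We also make no attempt to stop a path from changing tracks. It can change in only one direction, and a cycle of inequalities shows that it does not change where this matters.

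The only external result we use is that Clique is W[1]-hard parameterized by $k$ [5].

### Credit for ideas

Arranging horizontal and vertical demands under a tight budget is standard in planar hardness proofs [1, 6]. Forcing equality by a cycle of inequalities is the idea behind the hardness of Grid Tiling with $\le$ ([7]; see also [8, Section 14.4]). Counting horizontal and vertical edges separately is a familiar lower bound for Manhattan networks [9]. The limited overlap of a rising and a falling staircase is used in [10]. The final subdivision step is taken from [1].

## 2. The construction

Let $V(F)=\{1,\dots,n\}$, and put
$$m=n+1,\qquad w=2km,\qquad M=2wm,\qquad h=2kM .$$
Unless stated otherwise, the indices $i,j$ range over $1,\dots,2k$.

**Labels.** Let $B_i=\{(i-1)m+1,\dots,im-1\}$. Give the $n$ elements $x$ of $B_i$ the labels $\ell(x)=1,\dots,n$, in increasing order if $i\le k$ and in decreasing order if $i>k$. Call a pair $(a,x)\in B_i\times B_j$ *good* if

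- $i\equiv j \pmod k$ and $\ell(a)=\ell(x)$, or
- $i\not\equiv j\pmod k$ and $\ell(a)\ell(x)$ is an edge of $F$.

**Walls.** We work in the rectangle $[0,w]\times[0,h]$. Its *walls* are the columns $0,m,2m,\dots,w$ and the rows $0,M,2M,\dots,h$. *Vertical strip $j$* consists of the columns in $B_j$. *Horizontal strip $i$* consists of the rows strictly between $(i-1)M$ and $iM$. These two strips meet in *cell $(i,j)$*.

**Arms.** For each good pair $(a,x)\in B_i\times B_j$, let
$$y(a,x)=2(wa+x).$$
The pair has two horizontal segments:

- its *lower arm*, at height $y(a,x)$, from the wall $(j-1)m$ to column $x$;
- its *upper arm*, at height $y(a,x)+1$, from column $x$ to the wall $jm$.

Since $0<x<w$, both arms lie in horizontal strip $i$, and $y(a,x)$ increases strictly with the lexicographic order of $(a,x)$. Lower arms have even height and upper arms have odd height. Hence **no two arms have the same height**.

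**The instance.** The graph $G$ consists of all vertical edges of the rectangle, together with the horizontal edges of the walls and of the arms. The terminals are the $8k$ distinct endpoints of the walls and the $8k$ points
$$s_i=(0,\,(i-1)M+1),\qquad t_i=(w,\,iM-1),$$
$$p_j=(jm-1,\,0),\qquad q_j=((j-1)m+1,\,h).$$
Thus $s_i$ and $t_i$ are the lower left and upper right corners of horizontal strip $i$. The points $p_j$ and $q_j$ are the lower **right** and upper **left** corners of vertical strip $j$.

The walls have $(2k+1)(w+h)$ edges in total. The budget is
$$L=(2k+1)(w+h)+2kw+2kh .$$

The graph has $O(k^3n^3)$ vertices and can be built in polynomial time. Property 1 of Theorem 2 holds by construction.

## 3. Staircases

A *staircase* is a grid path along which both coordinates are monotone. Equivalently, its length is the Manhattan distance between its ends.

**Lemma 3.** *A subgraph of the rectangle contains a staircase between every two terminals if and only if it contains all walls, an $s_i$–$t_i$ staircase for every $i$, and a $p_j$–$q_j$ staircase for every $j$.*

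*Proof.* The conditions are necessary, because a wall is the only staircase between its endpoints.

For sufficiency, the boundary contains a staircase between any two terminals on the same side or on adjacent sides. Now take one terminal on the left side and one on the right. If a horizontal wall lies weakly between their heights, follow the left side to that wall, cross it, and follow the right side. Otherwise both terminals lie in one horizontal strip, so they are $s_i$ and $t_i$ for some $i$. The bottom and top sides are handled in the same way. ∎

**Lemma 4.** *Let $x_j\in B_j$ for every $j$.*

*(a) The walls and column $x_j$ contain a $p_j$–$q_j$ staircase.*

*(b) Suppose $a\in B_i$ and $(a,x_j)$ is good for every $j$. Then the walls, the columns $x_1,\dots,x_{2k}$ and the arms of these $2k$ pairs contain an $s_i$–$t_i$ staircase.*

*Proof.* (a) Go left along the bottom side, up column $x_j$, and left along the top side.

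(b) The heights $y(a,x_1)<y(a,x_1)+1<y(a,x_2)<\cdots$ lie in horizontal strip $i$. Start at $s_i$. For $j=1,\dots,2k$, climb the current wall to the lower arm of $(a,x_j)$, follow it, take one step up column $x_j$, and follow the upper arm to the next wall. Finally, climb to $t_i$. ∎

**Proof of property 2.** For each $i$, choose $a\in B_i$ whose label is a non-isolated vertex of $F$. Then $a$ forms a good pair with some element of each $B_j$. By Lemmas 4 and 3, $G$ contains a staircase between every two terminals. ∎

Consequently, **the preservers are exactly the subgraphs of $G$ that satisfy the conditions of Lemma 3.**

## 4. Proof of property 3

### A clique gives a preserver

Let $v_1,\dots,v_k$ be a clique. For $i\le k$, let $x_i\in B_i$ and $x_{k+i}\in B_{k+i}$ be the elements labelled $v_i$. Then all $4k^2$ pairs $(x_i,x_j)$ are good.

Take the walls, the columns $x_1,\dots,x_{2k}$, and the arms of these pairs. By Lemmas 4 and 3 this is a preserver. The columns have $2kh$ edges and the arms have $4k^2m=2kw$ edges, so the total is $L$.

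### A preserver gives a clique

Let $H$ be a preserver with at most $L$ edges. It contains the walls, staircases $P_i$ from $s_i$ to $t_i$, and staircases $Q_j$ from $p_j$ to $q_j$. Each $P_i$ moves up and right within horizontal strip $i$. Each $Q_j$ moves up and left within vertical strip $j$.

**Step 1: the edge count.** Each $P_i$ has $w$ horizontal edges and each $Q_j$ has $h$ vertical edges. These $2kw+2kh$ edges are distinct, and none of them is a wall edge. Together with the walls they exhaust the budget. Therefore *every vertical edge of $H$ in vertical strip $j$ belongs to $Q_j$*.

**Step 2: one cell.** Fix a cell $(i,j)$. Among its arms, only the lower ones reach its left wall and only the upper ones reach its right wall. So $P_i$ enters the cell on the lower arm of a good pair $(a,x)$ and leaves on the upper arm of a good pair $(b,x')$, both in $B_i\times B_j$. The first height is even and the second is odd, so $P_i$ climbs inside the cell. In particular $y(a,x)\le y(b,x')$, which means that $(a,x)\le(b,x')$ lexicographically.

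By Step 1, the vertical edges of $P_i$ in the cell also lie on $Q_j$. Of any two such edges, the higher one is weakly to the right, since both lie on $P_i$. It is also weakly to the left, since both lie on $Q_j$. Hence $P_i$ does all its climbing in this cell in a single column $c\in B_j$.

```
 wall                            wall
  |        o------+===============|   upper arm of (b,x')
  |               #               |
  |===============+------o        |   lower arm of (a,x)
           x'     c      x

            P_i is drawn with = and #
```

No two arms have the same height, so the entry arm and the exit arm must themselves reach column $c$. That is,
$$x'\le c\le x. \tag{1}$$

Write $a_{ij},b_{ij},c_{ij}$ for the numbers $a,b,c$ of cell $(i,j)$, and $\alpha_{ij},\beta_{ij},\gamma_{ij}$ for their labels. We have three facts.

**(A)** *$a_{i1}\le b_{i1}\le a_{i2}\le b_{i2}\le\cdots$ and $c_{1j}\ge c_{2j}\ge\cdots$.* This holds because $P_i$ never descends and $Q_j$ never moves right.

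**(B)** *If $a_{ij}=b_{ij}$, then $(a_{ij},c_{ij})$ is good.* Here the lexicographic inequality gives $x\le x'$, so $c=x$ by (1).

**(C)** *If $i\equiv j\pmod k$, then $\gamma_{ij}$ lies weakly between $\alpha_{ij}$ and $\beta_{ij}$.* Here $\ell(x)=\alpha_{ij}$ and $\ell(x')=\beta_{ij}$. The claim follows from (1), because $\ell$ is monotone on $B_j$.

**Step 3: a cycle of inequalities.** Fix $i\le k$ and put $i'=i+k$. Labels increase on $B_i$ and decrease on $B_{i'}$. So (A) gives the following.

- From left to right, the labels $\alpha,\beta,\alpha,\beta,\dots$ are non-decreasing in horizontal strip $i$ and non-increasing in horizontal strip $i'$.
- From bottom to top, the labels $\gamma$ are non-decreasing in vertical strip $i'$ and non-increasing in vertical strip $i$.

Walk counterclockwise around the rectangle with corner cells $(i,i)$, $(i,i')$, $(i',i')$, $(i',i)$, and apply (C) at each corner:
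$$
\gamma_{ii}\le\beta_{ii}\le\alpha_{ii'}\le\gamma_{ii'}
\le\gamma_{i'i'}\le\alpha_{i'i'}\le\beta_{i'i}\le\gamma_{i'i}\le\gamma_{ii}.
$$
All these labels therefore equal one vertex $v_i$ of $F$. By monotonicity along the bottom and right sides of the rectangle,
$$
\alpha_{ir}=\beta_{ir}=\gamma_{ri'}=v_i\qquad\text{whenever } i<r<i'. \tag{2}
$$

Now let $i<j\le k$, so that $i<j<i'<j+k$, and consider cell $(j,i')$. Equation (2) for $j$ gives $\alpha_{ji'}=\beta_{ji'}=v_j$, and equation (2) for $i$ gives $\gamma_{ji'}=v_i$.

Labels within $B_j$ are distinct, so $a_{ji'}=b_{ji'}$. By (B), the pair $(a_{ji'},c_{ji'})$ is good. Since $j\not\equiv i'\pmod k$, this says that $v_jv_i$ is an edge of $F$. Hence $v_1,\dots,v_k$ is a clique, and Theorem 2 is proved. ∎

## 5. Proof of Theorem 1

Take the instance $(G,S,L)$ of Theorem 2. Let $G'$ be the subgraph of the grid induced by
$$\{2u: u\in V(G)\}\ \cup\ \{u+v: uv\in E(G)\}.$$
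Points of the first set have even coordinate sum and points of the second have odd coordinate sum, so every edge of $G'$ joins the two sets. The only grid neighbours of $u+v$ with both coordinates even are $2u$ and $2v$. Thus $G'$ is exactly $G$ with every edge subdivided once.

Use $2S$ as the terminal set. The shortest paths between terminals in $G'$ are the subdivisions of those in $G$. A minimum preserver is a union of such paths, so subdividing doubles the optimum. Therefore $(G',2S,2L)$ is a yes-instance if and only if $F$ has a $k$-clique.

This instance has $16k$ terminals and is built in polynomial time. The Clique instances excluded in Theorem 2, where $F$ has no edge or $k>n$, are trivial. Since Clique is W[1]-hard, Theorem 1 follows. ∎

The consequences drawn in [1] follow as well. The reduction runs in polynomial time, so SDP is NP-hard on induced subgraphs of the grid. Both hardness results also hold for the pairwise version of the problem, which contains SDP as a special case.
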